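\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sel}{\hat{\mathcal{S}}}
\newcommand{\Prob}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of Stable Recovery\\ for the Greedy-Like Analysis Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giryes, Nam, Elad, Gribonval and Davies introduced four pursuit algorithms for the cosparse analysis model, AIHT, AHTP, ACoSaMP and ASP, with stability guarantees under a restricted isometry property and near-optimal projections. We derive guarantees for all four from one quadratic identity, in about a page. The main observation is that the cosupport selection in ACoSaMP and ASP is one AIHT step applied to the residual. For AIHT and AHTP we obtain the original theorem with its constants. For ACoSaMP and ASP the original proof assumes, without stating it, that the pruned estimate stays in the subspace of the preceding least squares step. Under this assumption we obtain the original theorem with larger admissible isometry constants. Without it the original statement is false. We give a counterexample, and our proof supplies the sharp corrected condition.
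\end{abstract}

\section{Introduction}
\label{sec:intro}

A signal with few degrees of freedom can often be recovered from far fewer measurements than its length. We consider an unknown $x\in\R^d$ that is observed through
\[
y=Mx+e,
\]
where $M\in\R^{m\times d}$ is known, typically $m<d$, and $e$ is arbitrary noise. The goal is an estimate whose error is at most a constant multiple of $\norm{e}$.

\subsection{The Cosparse Analysis Model}

In the analysis model \cite{Nam}, an operator $\Omega\in\R^{p\times d}$ is given and $\Omega x$ is assumed to have at least $\ell$ zeros. Giryes et al.\ \cite{GNEGD} adapted to this model iterative hard thresholding \cite{IHT}, hard thresholding pursuit \cite{HTP}, compressive sampling matching pursuit \cite{CoSaMP} and subspace pursuit \cite{SP}. The adapted algorithms are called AIHT, AHTP, ACoSaMP and ASP. Since a nearest cosparse vector is hard to find, they use projections that are optimal only up to a constant factor.

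The main result of \cite{GNEGD}, Theorems~6.2 and~6.3 there, is the stability of these four algorithms.\footnote{Statement numbers refer to the arXiv version of \cite{GNEGD}.} It has two separate proofs. The one for AIHT and AHTP follows the residual $\norm{y-M\hat x^t}$, as in \cite{GK,Blu}. The one for ACoSaMP and ASP is much longer. It follows \cite{Fou} in estimating the part of the signal that the selected subspace misses.

\subsection{This Work}

We show that the second proof is not needed. We reduce the first to a lemma about two vectors, proved by one identity, and apply that lemma to all four algorithms. In ACoSaMP and ASP, the least squares step ranges over a subspace that contains a projected gradient step, so it does at least as well as that step. Pruning then costs one use of Pythagoras' theorem or of the triangle inequality.

The choice between these two uncovers an error in \cite{GNEGD}. Pythagoras' theorem requires the pruned estimate to lie in the least squares subspace; we then call the pruning \emph{nested}. The proof of Lemma~6.11 in \cite{GNEGD} uses this property, but near-optimality does not imply it, and \emph{Theorem~6.3 of \cite{GNEGD} is false for general near-optimal projections}. We therefore prove that theorem under its original condition for nested pruning, and under a corrected condition for arbitrary pruning. A counterexample shows that the constant in the corrected condition cannot be improved. Theorem~6.2 of \cite{GNEGD} needs no correction.

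The sections are as follows.
\begin{itemize}
\item Sections~\ref{sec:notation} and~\ref{sec:alg} recall the definitions and the algorithms.
\item Section~\ref{sec:guarantees} states the guarantees, proves them and relates them to earlier work. The entire proof is in Section~\ref{sec:proof} and uses no outside result.
\item Section~\ref{sec:conc} concludes. The appendices contain the counterexample and a check that our explicit conditions cover those of \cite{GNEGD}. The guarantees depend on neither.
\end{itemize}

\section{Notations and Preliminaries}
\label{sec:notation}

Our notation is close to that of \cite{GNEGD}.
\begin{itemize}
\item $\norm{\cdot}$ is the Euclidean norm, and $\sigma_M$ is the spectral norm of $M$.
\item For $\Lambda\subseteq\{1,\dots,p\}$, let $\W_\Lambda=\{v:(\Omega v)_i=0\text{ for all }i\in\Lambda\}$, and let $Q_\Lambda$ be the orthogonal projection onto $\W_\Lambda$.
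\item $\A_j=\bigcup_{|\Lambda|\ge j}\W_\Lambda$ is the set of $j$-cosparse vectors. It grows as $j$ decreases and is closed under scalar multiplication.
\item We assume $\A_\ell\neq\{0\}$, since otherwise the signal and all its estimates vanish.
\end{itemize}
Counting common zeros gives
\begin{equation}
\label{eq:sum}
\W_\Lambda+\W_{\Lambda'}\subseteq\W_{\Lambda\cap\Lambda'},
\qquad
|\Lambda\cap\Lambda'|\ge|\Lambda|+|\Lambda'|-p,
\qquad
\A_i+\A_j\subseteq\A_{i+j-p}.
\end{equation}

\begin{defn}[$\Omega$-RIP]
The restricted isometry constant $\delta_j$ is the least $\delta\ge0$ such that
\[
(1-\delta)\norm{v}^2\le\norm{Mv}^2\le(1+\delta)\norm{v}^2
\qquad\text{for all }v\in\A_j.
\]
\end{defn}

\begin{defn}[Near-optimal projection]
A map $\Sel_j$ from $\R^d$ to index sets of size at least $j$ is near-optimal with constant $C_j\ge1$ if
\begin{equation}
\label{eq:near}
\norm{z-Q_{\Sel_j(z)}z}^2\le C_j\norm{z-v}^2
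\qquad\text{for all }z\in\R^d,\ v\in\A_j.
\end{equation}
\end{defn}

\section{The Analysis Algorithms}
\label{sec:alg}

All four algorithms start from $\hat x^0=0$ and $\hat\Lambda^0=\{1,\dots,p\}$. Iteration $t$ uses the residual $r=y-M\hat x^{t-1}$ to produce a cosupport $\hat\Lambda^t$ and an estimate $\hat x^t\in\W_{\hat\Lambda^t}\subseteq\A_\ell$.

\medskip
\noindent\emph{AIHT and AHTP.} With a step size $\mu$, compute
\[
x_g=\hat x^{t-1}+\mu M^*r,\qquad
\hat\Lambda^t=\Sel_\ell(x_g),\qquad
u=Q_{\hat\Lambda^t}x_g.
\]
AIHT sets $\hat x^t=u$. AHTP takes for $\hat x^t$ a minimizer of $\norm{y-Mv}$ over $v\in\W_{\hat\Lambda^t}$. The step size is either constant or \emph{optimal}, that is, chosen in each iteration to minimize $\norm{y-M\hat x^t}$.

\medskip
\noindent\emph{ACoSaMP and ASP.} We use the parameter for which the guarantees of \cite{GNEGD} are stated, $a=(2\ell-p)/\ell$ in the notation there. Compute
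\begin{gather*}
\Lambda_\Delta=\Sel_{2\ell-p}(M^*r),\qquad
\tilde\Lambda^t=\hat\Lambda^{t-1}\cap\Lambda_\Delta,\qquad
w\in\argmin_{v\in\W_{\tilde\Lambda^t}}\norm{y-Mv},\\
\hat\Lambda^t=\Sel_\ell(w),\qquad u=Q_{\hat\Lambda^t}w.
\end{gather*}
ACoSaMP sets $\hat x^t=u$. ASP takes for $\hat x^t$ a minimizer of $\norm{y-Mv}$ over $v\in\W_{\hat\Lambda^t}$.

\begin{defn}[Nested pruning]
The pruning of $w$ to $u$ is nested if $u\in\W_{\tilde\Lambda^t}$ in every iteration.
\end{defn}

Equivalently, $w-u=Q_{\tilde\Lambda^t}(w-u)$, which is the identity used in Appendix~E of \cite{GNEGD}. It holds whenever $\hat\Lambda^t\supseteq\tilde\Lambda^t$. In particular, it holds for the thresholding rule used in the experiments of \cite{GNEGD}, because that rule selects every zero of $\Omega w$.

\section{Algorithm Guarantees}
\label{sec:guarantees}

We first fix the setting and give the guarantees in summary form.

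\begin{defn}[Problem $\Prob$]
We are given $\Omega$, $M$, the vector $y=Mx+e$ with $x\in\A_\ell$, and a near-optimal map $\Sel_\ell$ with constant $C_\ell$. For ACoSaMP and ASP we are also given $\Sel_{2\ell-p}$ with constant $C_{2\ell-p}$. An algorithm is \emph{stable with constant $c$} if for $e\ne0$ there is a finite $t^*$ such that
\[
\norm{x-\hat x^t}\le c\norm{e}\qquad\text{for all }t\ge t^*,
\]
and for $e=0$ the estimates converge to $x$.
\end{defn}

As in \cite{GNEGD}, the number $t^*$ will be logarithmic in $1/\norm{e}$, and the noiseless case is a statement about the limit.

\begin{thm}[Stable Recovery of AIHT and AHTP]
\label{thm:iht}
In problem $\Prob$, suppose that
\begin{equation}
\label{eq:cond1}
\frac{(C_\ell-1)\sigma_M^2}{C_\ell}<1.
\end{equation}
There are $\delta^{(1)},c_1>0$, depending only on $C_\ell$ and $\sigma_M$, such that AIHT and AHTP are stable with constant $c_1$ whenever $\delta_{2\ell-p}<\delta^{(1)}$. This holds both for the constant step size $1/(1+\delta^{(1)})$ and for the optimal step size.
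\end{thm}

\begin{thm}[Stable Recovery of ACoSaMP and ASP]
\label{thm:cosamp}
In problem $\Prob$, let $\bar C=\max(C_\ell,C_{2\ell-p})$. Suppose either that the pruning is nested and
\begin{equation}
\label{eq:cond2}
\frac{(\bar C^2-1)\sigma_M^2}{\bar C^2}<1,
\end{equation}
or that the pruning is arbitrary and
\begin{equation}
\label{eq:cond3}
(1+\sqrt{C_\ell})^2(C_{2\ell-p}-1)(\sigma_M^2-1)<1.
\end{equation}
There are $\delta^{(2)},c_2>0$, depending only on the constants in the respective condition, such that ACoSaMP and ASP are stable with constant $c_2$ whenever $\delta_{4\ell-3p}<\delta^{(2)}$.
\end{thm}

Conditions \eqref{eq:cond1} and \eqref{eq:cond2} are those of \cite{GNEGD}. For optimal projections all three conditions hold. In that case AIHT and AHTP need $\delta_{2\ell-p}<1/3$, as in \cite{GNEGD}. For ACoSaMP and ASP the threshold $0.0156$ of \cite{GNEGD} rises to $0.171$ for nested pruning and to $0.1$ for arbitrary pruning; see Section~\ref{sec:conditions}.

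\subsection{Guarantees for the Four Algorithms}
\label{sec:proof}

Both theorems follow from one explicit bound.

\begin{thm}
\label{thm:main}
In problem $\Prob$, let $\delta<1$ be an upper bound for $\delta_{2\ell-p}$ (AIHT, AHTP) or for $\delta_{4\ell-3p}$ (ACoSaMP, ASP). Fix $0<\mu\le1/(1+\delta)$ and $\tau>0$. Put $\kappa=(1+\delta)/(1-\delta)$ and
\[
q(C)=C\tau^2+C\Big(\frac{1}{\mu(1-\delta)}-1\Big)(1+\tau)^2+(C-1)(\mu\sigma_M^2-1).
\]
With $\rho_1=\sqrt{q(C_{2\ell-p})}$ and $\rho_2=\sqrt{\kappa C_\ell}\,(\rho_1+\tau)$, let
\[
\rho=
\begin{cases}
\sqrt{q(C_\ell)}&\text{for AIHT and AHTP, with step size $\mu$ or the optimal one,}\\
\sqrt{\rho_1^2+\rho_2^2}&\text{for ACoSaMP and ASP with nested pruning,}\\
\rho_1+\rho_2&\text{for ACoSaMP and ASP with arbitrary pruning.}
\end{cases}
\]
If $\rho<1$, then for every $t\ge0$
\begin{equation}
\label{eq:bound}
\norm{x-\hat x^t}\le\frac{R_t+\norm{e}}{\sqrt{1-\delta}},
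\qquad\text{where }R_t=\max\big(\rho^t\norm{y},\ \norm{e}/\tau\big).
\end{equation}
\end{thm}

For ACoSaMP and ASP, $\mu$ is only a parameter of the analysis. The proof uses one lemma. It says that a step $s$ reduces the residual if it is nearly as close to the gradient step as the ideal step $h$ is.

\begin{lem}
\label{lem:descent}
With $\delta,\mu,\tau$ as above, let $h,s\in\A_{2\ell-p}$, $r=Mh+e$, $g=\mu M^*r$ and $C\ge1$. If
\[
\norm{s-g}^2\le C\norm{h-g}^2,\qquad\norm{r}\le R,\qquad\norm{e}\le\tau R,
\]
then $\norm{r-Ms}^2\le q(C)R^2$.
\end{lem}

\begin{proof}
Expanding the squares shows that for every $v$
\[
\tfrac1\mu\norm{v-g}^2
=\norm{r-Mv}^2+\Big(\tfrac1\mu\norm{v}^2-\norm{Mv}^2\Big)+\Big(\mu\norm{M^*r}^2-\norm{r}^2\Big).
\]
Insert this into both sides of $\norm{s-g}^2\le C\norm{h-g}^2$. By the $\Omega$-RIP, the first bracket is nonnegative for $v=s$ and is at most $(\frac1{\mu(1-\delta)}-1)\norm{Mh}^2$ for $v=h$. The second bracket does not depend on $v$ and is at most $(\mu\sigma_M^2-1)\norm{r}^2$. Since $Mh=r-e$, we get
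\[
\norm{r-Ms}^2\le C\norm{e}^2
+\underbrace{C\Big(\frac1{\mu(1-\delta)}-1\Big)}_{\alpha}\big(\norm{r}+\norm{e}\big)^2
+\underbrace{(C-1)(\mu\sigma_M^2-1)}_{\beta}\norm{r}^2.
\]
The $\Omega$-RIP gives $\sigma_M^2\ge1-\delta$, so $\alpha\ge(C-1)(1-\mu(1-\delta))\ge\max(0,-\beta)$. The right side is therefore a polynomial in $\norm{r}$ and $\norm{e}$ with nonnegative coefficients. In particular $q(C)\ge0$, and we may replace $\norm{r}$ by $R$ and $\norm{e}$ by $\tau R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:sum}, $x-\hat x^t\in\A_{2\ell-p}$, so $\sqrt{1-\delta}\,\norm{x-\hat x^t}\le\norm{y-M\hat x^t}+\norm{e}$. It suffices to prove $\norm{y-M\hat x^t}\le R_t$. This holds for $t=0$. Assume it for $t-1$, and put
\[
R=R_{t-1},\qquad h=x-\hat x^{t-1},\qquad r=y-M\hat x^{t-1}=Mh+e,\qquad g=\mu M^*r.
\]
Then $h\in\A_{2\ell-p}$, $\norm{r}\le R$ and $\norm{e}\le\tau R$. Let $u$ be as in Section~\ref{sec:alg}, computed with step size $\mu$ in the case of AIHT and AHTP. Every algorithm satisfies $\norm{y-M\hat x^t}\le\norm{y-Mu}$, since least squares and an optimal step size can only reduce the residual. As $\rho R\le R_t$, it remains to show that $\norm{y-Mu}\le\rho R$.

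\medskip
\noindent\emph{AIHT and AHTP.} Let $s=u-\hat x^{t-1}\in\A_{2\ell-p}$. Inequality \eqref{eq:near} with $z=x_g$ and $v=x$ reads $\norm{s-g}^2\le C_\ell\norm{h-g}^2$. The lemma gives $\norm{y-Mu}=\norm{r-Ms}\le\rho R$.

\medskip
\noindent\emph{ACoSaMP and ASP.} Let $s=Q_{\Lambda_\Delta}g\in\A_{2\ell-p}$. Inequality \eqref{eq:near} with $z=M^*r$ and $v=h/\mu$, multiplied by $\mu^2$, reads $\norm{s-g}^2\le C_{2\ell-p}\norm{h-g}^2$. By \eqref{eq:sum}, $\hat x^{t-1}+s\in\W_{\tilde\Lambda^t}$. The minimality of $w$ and the lemma give
\[
\norm{y-Mw}\le\norm{r-Ms}\le\rho_1R.
\]
Again by \eqref{eq:sum}, $w\in\A_{3\ell-2p}$, so $w-u$ and $w-x$ lie in $\A_{4\ell-3p}$. Also $\norm{w-u}^2\le C_\ell\norm{w-x}^2$ by \eqref{eq:near}. Using the $\Omega$-RIP on both sides of this inequality, we find
\[
\norm{M(w-u)}\le\sqrt{\kappa C_\ell}\,\norm{M(w-x)}
\le\sqrt{\kappa C_\ell}\,\big(\norm{y-Mw}+\norm{e}\big)\le\rho_2R.
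\]
Hence $y-Mu=(y-Mw)+M(w-u)$ has norm at most $(\rho_1+\rho_2)R$. If the pruning is nested, then $w-u\in\W_{\tilde\Lambda^t}$. The two summands are then orthogonal, because $w$ is the least squares solution on that subspace, and the norm is at most $\sqrt{\rho_1^2+\rho_2^2}\,R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:iht} and~\ref{thm:cosamp}]
We have used $\sigma_M$, $C_\ell$ and $C_{2\ell-p}$ only as upper bounds. So we may replace $\sigma_M$ by $\max(\sigma_M,1)$ and, under \eqref{eq:cond2}, both projection constants by $\bar C$. This preserves the hypotheses. Take $\mu=1/(1+\delta)$. Then $\rho$ is continuous in $(\delta,\tau)$, and at $\delta=\tau=0$ its square equals, in the three cases,
\[
(C_\ell-1)(\sigma_M^2-1),\qquad
(\bar C^2-1)(\sigma_M^2-1),\qquad
(1+\sqrt{C_\ell})^2(C_{2\ell-p}-1)(\sigma_M^2-1).
\]
Conditions \eqref{eq:cond1}, \eqref{eq:cond2} and \eqref{eq:cond3} say exactly that the respective number is less than $1$. We can therefore fix $\delta,\tau>0$ with $\rho<1$, and take this $\delta$ as $\delta^{(1)}$ or $\delta^{(2)}$. By \eqref{eq:bound}, the algorithm is stable with constant $(1+1/\tau)/\sqrt{1-\delta}$. For $e\ne0$, take as $t^*$ the first $t$ with $\rho^t\norm{y}\le\norm{e}/\tau$.
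\end{proof}

\subsection{Non-Exact Cosparse Case}

The usual reduction \cite{CoSaMP,GNEGD} extends the guarantees to every $x\in\R^d$. Let $x^\ell$ be a nearest point of $\A_\ell$ to $x$. Then $y$ is a measurement of $x^\ell$ with noise $e+M(x-x^\ell)$, so stability with constant $c$ gives
\[
\norm{x-\hat x^t}\le\norm{x-x^\ell}+c\norm{M(x-x^\ell)}+c\norm{e}
\]
for $t\ge t^*$, or in the limit if that noise vanishes.

\subsection{Theorem Conditions}
\label{sec:conditions}

To get explicit thresholds, take $\mu=1/(1+\delta)$. As $\tau\to0$, the number $q(C)$ tends to
\[
f(C)=C(\kappa-1)+(C-1)\Big(\frac{\sigma_M^2}{1+\delta}-1\Big).
\]
Thus, in its three cases, Theorem~\ref{thm:main} applies with some $\tau>0$ as soon as
\begin{equation}
\label{eq:explicit}
f(C_\ell)<1,\qquad
(1+\kappa C_\ell)f(C_{2\ell-p})<1,\qquad
(1+\sqrt{\kappa C_\ell})^2f(C_{2\ell-p})<1.
\end{equation}
Table~\ref{tab} evaluates these conditions at the parameters discussed in \cite{GNEGD}. Appendix~\ref{app:constants} shows that, for all parameters, the AIHT, AHTP and nested cases of Theorem~\ref{thm:main} cover the whole range of isometry constants and step sizes allowed there.

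\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
& AIHT, AHTP & \multicolumn{3}{c|}{ACoSaMP, ASP}\\
\cline{2-5}
& \cite{GNEGD} and here & stated in \cite{GNEGD} & nested & arbitrary\\
\hline
$C=1$ & $1/3$ & $0.0156$ & $0.171$ & $0.10$\\
$C=1.05$, $\sigma_M^2=5$ & $0.289$ & $0.0049$ & $0.10$ & $0.02$\\
$C=1.1$, $\sigma_M^2=5$ & $0.24$ & $0.00032$ & $0.03$ & none exists\\
\hline
\end{tabular}
\caption{Isometry constants below these values give stability when $C_\ell=C_{2\ell-p}=C$.}
\label{tab}
\end{table}

The last entry of the table comes from the next theorem, which is proved in Appendix~\ref{app:counter}.

\begin{thm}
\label{thm:counter}
Let $C,C',\sigma\ge1$ satisfy $(1+\sqrt C)^2(C'-1)(\sigma^2-1)>1$. There is an instance of problem $\Prob$ with
\[
C_\ell=C,\qquad C_{2\ell-p}=C',\qquad\sigma_M=\sigma,\qquad\delta_{4\ell-3p}=0,\qquad e=0
\]
in which the errors of ACoSaMP and ASP are bounded below by a positive constant for all $t$. There are also such instances with arbitrarily small $e\neq0$ and a lower bound independent of $e$.
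\end{thm}

For example, take $C=1$, $C'=1.1$ and $\sigma^2=5$. The product in the theorem is $1.6$, while the left side of \eqref{eq:cond2} is $1.05/1.21<1$. So \eqref{eq:cond2} alone does not imply stability, even when the pruning projection is optimal.

\subsection{Comparison to Other Works}

Bounding the residual by completing a square goes back at least to Garg and Khandekar \cite{GK} for sparse vectors, and to Blumensath \cite{Blu} for unions of subspaces. Lemmas~6.6 and~6.7 of \cite{GNEGD} extend this to near-optimal projections, and their contraction factor is our $q(C_\ell)$. Our treatment of AIHT and AHTP is a condensed form of that argument. Golbabaee and Davies \cite{GD} analyze inexact projected gradient descent on arbitrary sets. At $\delta=0$ their condition is $(C_\ell-1)\sigma_M^2<1$, which is more restrictive than \eqref{eq:cond1}.

The main saving is for ACoSaMP and ASP. In \cite{GNEGD} these need operator norm consequences of the $\Omega$-RIP, three further lemmas with five auxiliary parameters, the study of a quadratic in $\sqrt\delta$, and a separate argument for ASP. Here they need two displayed inequalities. The later analyses of Giryes and Needell \cite{GN} and of Tirer and Giryes \cite{TG} keep the three-lemma structure, and that of Davenport, Needell and Wakin \cite{DNW} adapts the original CoSaMP proof. Their hypotheses also differ. The projections in \cite{TG} are exact, while \cite{DNW,GN,HIS} require, beyond a bound like \eqref{eq:near}, that a projection retain a fixed fraction of the optimal energy. The pruning factor $1+\sqrt{C_\ell}$ appears in \cite{GN} for the synthesis model.

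The closest precedents for our argument are due to Jain, Tewari and Dhillon \cite{JTD} and Jain, Tewari and Kar \cite{JTK}. They analyze two-stage thresholding through the objective value, comparing the enlarged least squares solution with a gradient step and then bounding the loss from pruning. Their estimates use coordinate supports and exact hard thresholding. Our addition is that Lemma~\ref{lem:descent} already bounds the first stage, using only \eqref{eq:near}.

\section{Discussion and Conclusion}
\label{sec:conc}

One inequality for the residual gives the stability of all four greedy-like analysis algorithms. It also shows what pruning costs. At $\delta=0$ and without noise, pruning multiplies the squared residual by at most $1+C_\ell$ if it is nested, and by at most $(1+\sqrt{C_\ell})^2$ in general. We have not settled the following questions.
\begin{itemize}
\item Theorems~\ref{thm:cosamp} and~\ref{thm:counter} leave open the case of equality in \eqref{eq:cond3}, and we do not claim that the isometry thresholds in \eqref{eq:explicit} are optimal.
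\item The operator in Theorem~\ref{thm:counter} is built for the purpose. It would be useful to know which operators of practical interest admit nested near-optimal projections with small constants.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:counter}}
\label{app:counter}

We make the estimates alternate between two wrong lines. As in the converse example of \cite{GD}, the gradient has a component outside the model, which leaves a near-optimal projection room to err. Define $b,c,\varepsilon>0$ by
\[
b^2=\sigma^2-1,\qquad c=\frac1{1+\sqrt C},\qquad c^2(1+\varepsilon^2)=(C'-1)b^2.
\]
The hypothesis makes this possible. Below, $\{i,j\}=\{1,2\}$.

\medskip
\noindent\emph{Three lines and two planes.} Choose unit vectors $u_1,u_2\in\R^2$ with $\inn{u_1}{u_2}=c$. In $V=\R^2\times\R$ put
\[
x=a_0=(0,1),\qquad a_i=(\varepsilon u_i,1),\qquad n_i=(u_j,-\varepsilon c).
\]
The vectors $a_0,a_1,a_2$ form a basis. Let $L_k=\R a_k$ and $H_i=n_i^\perp\subset V$, so that $L_i\subset H_i$. We have
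\begin{equation}
\label{eq:plane}
\dist(x,L_i)^2=\frac{\varepsilon^2}{1+\varepsilon^2},\qquad
\dist(x,H_i)^2=\frac{\varepsilon^2c^2}{1+\varepsilon^2c^2}\le(C'-1)b^2\dist(x,L_i)^2.
\end{equation}
The projection of $x$ onto $H_i$ is $w_i=(\varepsilon cu_j,1)/(1+\varepsilon^2c^2)$. The squared distances from $(\varepsilon cu_j,1)$ to $L_j$, $L_0$ and $L_i$ are, in this order,
\[
\frac{\varepsilon^2(1-c)^2}{1+\varepsilon^2},\qquad
\varepsilon^2c^2,\qquad
\frac{\varepsilon^2(1-c^2)(1+\varepsilon^2c^2)}{1+\varepsilon^2}.
\]
Since $(1-c)^2=Cc^2$ and $(1-c)^2<1-c^2$, it follows that
\begin{equation}
\label{eq:line}
\dist(w_i,L_j)^2\le C\dist(w_i,L_0\cup L_1\cup L_2)^2.
\end{equation}

\medskip
\noindent\emph{The operators.} Identify $V$ with the first three coordinates of $\R^6$, and let $M=[\,I_3\ \ bI_3\,]$. Then $\sigma_M=\sigma$, and $M$ is an isometry on $V$. Let $\Omega$ have the following $p=59$ rows:
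\begin{itemize}
\item $n_1$ and $n_2$;
\item two copies of each vector of the basis of $V$ dual to $a_0,a_1,a_2$;
\item seventeen copies of each of the last three coordinate vectors.
\end{itemize}
Set $\ell=55$, so that $2\ell-p=p-8$ and $4\ell-3p=p-16$. The vector $\Omega v$ has at most $8$ nonzero entries if $v\in V$, and at least $17$ otherwise. Hence $\A_{2\ell-p}=\A_{4\ell-3p}=V$ and $\delta_{4\ell-3p}=0$.

Next let $v=\lambda_0a_0+\lambda_1a_1+\lambda_2a_2$, so that $\inn{n_i}{v}=\varepsilon((1-c)\lambda_j-c\lambda_0)$. If at most one $\lambda_k$ is nonzero, then $\Omega v$ has at most $4$ nonzero entries. If exactly two are, then $\inn{n_1}{v}$ and $\inn{n_2}{v}$ cannot both vanish, and there are at least $5$. If all three are, there are at least $6$. Thus $\A_\ell=L_0\cup L_1\cup L_2$, and in particular $x\in\A_\ell$.

Let $\Lambda_i$ be the set of the $56$ zeros of $\Omega a_i$. Let $\Gamma_i\subset\Lambda_i$ consist of the row $n_i$ and the last $51$ rows. Then $\W_{\Lambda_i}=L_i$ and $\W_{\Gamma_i}=H_i$.

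\medskip
\noindent\emph{The projections.} Define $\Sel_\ell(w_i)=\Lambda_j$ and
\[
\Sel_{2\ell-p}\big(M^*M(x-v)\big)=
\begin{cases}
\Gamma_1,&v\in L_1,\\
\Gamma_2,&v\in L_2\setminus\{0\}.
\end{cases}
\]
At all other points let both maps be optimal. They are well defined, since $w_1\ne w_2$ and $M^*M$ is injective on $V$. By \eqref{eq:line}, $\Sel_\ell$ has constant $C$. For $v\in L_i\subset H_i$ and $z=M^*M(x-v)=(x-v,\,b(x-v))$, inequality \eqref{eq:plane} gives
\[
\norm{z-Q_{\Gamma_i}z}^2=\dist(x,H_i)^2+b^2\norm{x-v}^2\le C'b^2\norm{x-v}^2=C'\dist(z,V)^2.
\]
So $\Sel_{2\ell-p}$ has constant $C'$.

\medskip
\noindent\emph{The iterates.} Let $y=Mx$. Least squares on a subspace of $V$ returns the orthogonal projection of $x$ onto it. In the first iteration, $\tilde\Lambda^1=\Gamma_1$, $w=w_1$ and $\hat\Lambda^1=\Lambda_2$. The estimate $\hat x^1$ is the projection onto $L_2$ of $w_1$ (ACoSaMP) or of $x$ (ASP). It is nonzero because $\inn{w_1}{a_2}$ and $\inn{x}{a_2}$ are positive. In the second iteration we therefore have $\tilde\Lambda^2=\Lambda_2\cap\Gamma_2=\Gamma_2$, $w=w_2$, $\hat\Lambda^2=\Lambda_1$ and $\hat x^2\in L_1$. Then $\tilde\Lambda^3=\Lambda_1\cap\Gamma_1=\Gamma_1$, and the cycle repeats. All estimates lie in $L_1\cup L_2$, so
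\[
\norm{x-\hat x^t}\ge\frac{\varepsilon}{\sqrt{1+\varepsilon^2}}\qquad\text{for all }t.
\]

Finally, for $0<\xi\le1/2$, the same $y$ is a measurement of $(1-\xi)x$ with noise $\xi Mx$ of norm $\xi$. The estimates do not change, and their error is at least $\varepsilon/(2\sqrt{1+\varepsilon^2})$. \qed

\section{Comparison of the Explicit Conditions}
\label{app:constants}

\noindent\emph{AIHT and AHTP.} Theorem~6.5 of \cite{GNEGD} has a parameter $\eta>0$. Take $\tau=1/\eta$ and $\delta=\delta_{2\ell-p}$, and put
\[
\nu=\frac{1+\tau}{\mu(1-\delta)},\qquad
\lambda=\frac{(C_\ell-1)\sigma_M^2}{C_\ell(1-\delta)}.
\]
The hypotheses of that theorem include $\mu\le1/(1+\delta)$, $\lambda<1$ and $\nu<1+\sqrt{1-\lambda}$. Since $\nu>1$, they give
\[
q(C_\ell)-1=\frac{C_\ell(1+\tau)}{\nu}\big((\nu-1)^2-(1-\lambda)\big)<0.
\]
Theorem~\ref{thm:main} thus yields the same final bound $(1+\eta)\norm{e}/\sqrt{1-\delta}$, at the same rate. The further hypothesis $1/\mu\le\sigma_M^2$ made there is not needed.

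\medskip
\noindent\emph{ACoSaMP and ASP.} Write $C=\bar C$, $\delta=\delta_{4\ell-3p}$ and $\theta=2\sqrt\delta-\delta$. The thresholds in Theorems~6.8 and~6.13 of \cite{GNEGD} are chosen so that, in particular, $\delta\le1/2$ and, for some $\gamma>0$,
\[
(1+C)\Big(1+\theta-\frac{C(1-\theta)}{(1+\gamma)^2}+(C-1)(1+\delta)\sigma_M^2\Big)<1.
\]
This implies
\begin{equation}
\label{eq:old}
(C^2-1)(\sigma_M^2-1)+(1+C)^2\theta<1.
\end{equation}
As $\sigma_M^2\ge1-\delta$, we get $\theta-\delta<1/4$, which for $\delta\le1/2$ forces $\delta<1/4$. Then $\kappa-1\le3\delta\le\theta$, and \eqref{eq:old} gives
\[
(1+C)f(C)\le(C^2-1)(\sigma_M^2-1)+C(1+C)(\kappa-1)<1-(\kappa-1)\le\frac1\kappa.
\]
Hence $(1+\kappa C)f(C)\le\kappa(1+C)f(C)<1$. This is the nested condition in \eqref{eq:explicit}, with both projection constants taken to be $C$.

\end{document}
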